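\documentclass{amsart}

\usepackage{amssymb}
\usepackage{microtype}
\usepackage[colorlinks,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Mup}{\overline{\mathcal{M}}}
\newcommand{\Mlow}{\underline{\mathcal{M}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\pack}{pack}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Sphere packing bounds without rectifiability}
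\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cohn and Salmon proved that every packing bound function has a
Euclidean limit on rectifiable sets whose Minkowski content equals
their Hausdorff measure. We remove the rectifiability hypothesis and
show that the remaining hypothesis is necessary. The resulting class
contains purely unrectifiable sets. In dimensions at least two, we also
characterize the bounded sets on which the Euclidean limit holds with
any finite constant in place of Hausdorff measure. The main tool is a
monotonicity formula for the heat equation, which shows that the upper
Minkowski content of a compact set is at least its Hausdorff measure,
with a definite gap in every non-integral dimension.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

To first order, the number of small balls that can be packed on a
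smooth surface depends only on its area, because small pieces of the
surface are nearly flat and barely interact. Kolmogorov and Tikhomirov
\cite[Theorem~IX]{KT} proved a limit theorem of this kind for
Jordan-measurable sets. It was extended to a large class of
lower-dimensional sets by Borodachov, Hardin, and Saff \cite{BHS} for
packing, and by Anderson, Reznikov, Vlasiuk, and White \cite{ARVW} for
covering. Cohn and Salmon \cite{CS} found an axiomatic version that
also applies to linear and semidefinite programming bounds (see
\cite{HSV} for a related treatment of particle interactions). The three
extensions make the same two assumptions: the set is rectifiable, and
its Minkowski content equals its Hausdorff measure. The first provides
the nearly flat pieces, and the second ensures that little is left
over.

We begin with some notation. For $X \subseteq \R^d$, we write $|X|$ for
Lebesgue measure and $X(\rho) = \{x : \dist(x,X) < \rho\}$, and
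$B(x,\rho)$ is the open ball. For real $s \ge 0$, let $\omega_s =
\pi^{s/2}/\Gamma(1+s/2)$. The Hausdorff measure $\Hm_s$ is defined using
the gauge $\omega_s(\diam/2)^s$. The upper and lower Minkowski contents
$\Mup_s(C)$ and $\Mlow_s(C)$ are the upper and lower limits of
\[
\frac{|C(\rho)|}{\omega_{d-s}\rho^{d-s}}
\]
as $\rho \to 0^+$, and we write $\Mm_s(C)$ when they agree. A set is
\emph{$(\Hm_n,n)$-rectifiable} if countably many Lipschitz images of
$\R^n$ cover $\Hm_n$-almost all of it, and \emph{purely unrectifiable}
if it meets each such image in an $\Hm_n$-null set.

\begin{definition}[Cohn and Salmon \cite{CS}]
A \emph{packing bound function} $A$ assigns a nonnegative real number
to each bounded Borel subset of each Euclidean space, subject to four
rules:
\begin{enumerate}
\item (Sphere bound) $A(X)=1$ for each nonempty subset $X$ of an open
unit ball.
\item (Lipschitz inequality) $A(X) \le A(X')$ whenever some map from
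$X$ to $X'$ decreases no distance.
\item (Union axiom) $A(X \cup X') = A(X)+A(X')$ whenever $\dist(X,X')
\ge 2$.
\item (Mesh axiom) $A(X/(1+\eps)) \le A(X')$ whenever $X \subseteq
X'(\eps)$.
\end{enumerate}
Its \emph{Euclidean limit} in dimension $n$ is $\delta_{A,n} = \lim_{j
\to \infty} A([0,2^j]^n)/2^{jn}$.
\end{definition}

A \emph{packing} is a set whose points are at distance at least $2$
from each other. The basic packing bound functions are $\pack(X)$, the
greatest size of a packing in $X$, and $\cov(X)$, the least number of
open unit balls needed to cover $X$. The Lov\'asz theta function and the
levels of the Lasserre hierarchy give further examples. The number
$\omega_n\delta_{\pack,n}$ is the sphere packing density of $\R^n$. The
main theorem of \cite{CS} reads as follows.

\begin{theorem}[Cohn and Salmon {\cite[Theorem~4.12]{CS}}]\label{thm:CS}
If a bounded Borel set $C \subseteq \R^d$ is $(\Hm_n,n)$-rectifiable and
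$\Mm_n(C) = \Hm_n(\overline{C}) < \infty$, then $A(rC)/r^n \to
\delta_{A,n}\Mm_n(C)$ as $r \to \infty$ for every packing bound function
$A$.
\end{theorem}

We show that one of these hypotheses is superfluous and the other is
necessary.

\begin{theorem}\label{thm:main}
Let $1 \le n \le d$ be integers. For every bounded Borel set $C
\subseteq \R^d$, the following are equivalent:
\begin{enumerate}
\item $\Mm_n(C)$ exists and equals $\Hm_n(\overline{C})$.
\item Every packing bound function $A$ satisfies
\[
\lim_{r \to \infty} \frac{A(rC)}{r^n} = \delta_{A,n}\Hm_n(\overline{C}).
\]
\end{enumerate}
\end{theorem}

The implication from (1) to (2) appears to be new even for $\pack$ and
$\cov$. It is strictly stronger than Theorem~\ref{thm:CS}, because for
all $1 \le n<d$ there are purely unrectifiable compact sets with $\Mm_n =
\Hm_n = 1$ (Proposition~\ref{prop:unrect}). The converse was known for
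rectifiable sets, where either $\pack$ or $\cov$ alone detects the
failure of (1) \cite{BHS,ARVW}. Our proof for arbitrary sets uses three
specific packing bound functions when $n \ge 2$, and $\cov$ when $n=1$.

The geometric property behind the limit turns out to be flatness at most
points on each small scale.

\begin{definition}
Fix the dimension $n$. A set $X \subseteq \R^d$ is \emph{$\eps$-flat} at
$x \in X$ if there is an affine $n$-plane $P$ such that
\[
X \cap B(x,1/\eps) \subseteq P(\eps) \quad\text{and}\quad
P \cap B(x,1/\eps) \subseteq X(\eps).
\]
Let $Z_\eps(X)$ be the set of points of $X$ at which it is not
$\eps$-flat. A bounded set $C$ is \emph{asymptotically flat} if
$\cov(Z_\eps(rC)) = o(r^n)$ as $r \to \infty$, for each $\eps>0$.
\end{definition}

This notion lets us dispense with Hausdorff measure as well.

\begin{theorem}\label{thm:general}
Let $2 \le n \le d$ and $0 \le m<\infty$. For every bounded Borel set $C
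\subseteq \R^d$, the following are equivalent:
\begin{enumerate}
\item $C$ is asymptotically flat and $\Mm_n(C)=m$.
\item $A(rC)/r^n \to \delta_{A,n}m$ for every packing bound function $A$.
\end{enumerate}
For $n=1$, statement (1) implies (2), but the converse is false.
\end{theorem}

To deduce flatness from the equality $\Mm_n = \Hm_n$, we show that it is
the extreme case of an inequality. Elementary covering arguments bound
Hausdorff measure by a constant multiple of Minkowski content, and we
obtain the sharp constant.

\begin{theorem}\label{thm:ineq}
Let $0<s \le d$. Every compact set $C \subseteq \R^d$ satisfies
$\Hm_s(C) \le \Mup_s(C)$. If $s$ is not an integer, then
$(1+c)\Hm_s(C) \le \Mup_s(C)$, where $c>0$ depends only on $s$ and $d$.
\end{theorem}

Cohn and Salmon asked whether Theorem~\ref{thm:CS} extends to
non-integral dimensions \cite[Remark~4.13]{CS}. Limits do exist on
certain fractals, by work of Lalley \cite{Lalley} and of Pokorn\'y and
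Rauch \cite{PR}, but Anderson and Damelin \cite{AD} showed that Minkowski
content does not determine them. Theorem~\ref{thm:ineq} gives a
different obstruction: in a non-integral dimension, no compact set
satisfies $0<\Mm_s = \Hm_s<\infty$. This is reminiscent of Marstrand's
theorem on densities \cite{Marstrand}.

Section~\ref{sec:flat} computes packing bound functions on
asymptotically flat sets. Section~\ref{sec:heat} proves
Theorem~\ref{thm:ineq} and analyzes the case of equality.
Section~\ref{sec:converse} proves the converse implications, and
Section~\ref{sec:examples} contains the two examples.

\section{Packing bound functions on asymptotically flat sets}
\label{sec:flat}

We will use the following facts from \cite[Section~2]{CS}. Every packing
bound function $A$ is monotone, subadditive, and invariant under
isometries, and $\pack \le A \le \cov$. The sequence
$A([0,2^j]^n)/2^{jn}$ is nonincreasing, and its limit $\delta_{A,n}$ is
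positive.

For bounded $X \subseteq \R^d$ and fixed $\rho>0$, the quantities
$\cov(X)$, $\cov(\rho X)$, $\cov(X(\rho))$, $|X(\rho)|$, and the greatest
size of a $\rho$-separated subset of $X$ agree up to factors depending
only on $d$ and $\rho$. We use this standard fact without comment. It
implies in particular that $\Hm_s(\overline{C})$ is at most a constant
times $\Mlow_s(C)$. We write $\|\mu\|$ for the total mass of a measure.
An error term $o(r^n)$ always refers to $r \to \infty$ with the other
parameters fixed.

\begin{lemma}\label{lem:cubes}
Let $A$ be a packing bound function, let $\delta = \delta_{A,n}$, and let
$0<\eps<\delta$. There is an $M$ such that every bounded Borel set $E
\subseteq \R^n$ satisfies
\[
(\delta-\eps)\,|\{x : B(x,M) \subseteq E\}| \le A(E) \le
(\delta+\eps)\,|E(M)|.
\]
\end{lemma}

\begin{proof}
Choose $b=2^j$ so large that
\[
(\delta-\eps)(b+2)^n \le A([0,b]^n) \le (\delta+\eps)b^n,
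\]
and take $M>(b+2)\sqrt{n}$. In a grid of side $b$, the cubes that meet
$E$ lie in $E(M)$, which gives the upper bound. In a grid of side $b+2$,
the cubes contained in $E$ cover $\{x : B(x,M) \subseteq E\}$. The
concentric cubes of side $b$ are at distance at least $2$ from each
other, so the union axiom gives the lower bound.
\end{proof}

\begin{proposition}\label{prop:flat}
Let $C \subseteq \R^d$ be an asymptotically flat bounded Borel set with
$\Mup_n(C)<\infty$. Then every packing bound function $A$ satisfies
\[
A(rC) = \delta_{A,n}\frac{|(rC)(1)|}{\omega_{d-n}} + o(r^n).
\]
In particular, $A(rC)/r^n$ converges if and only if $\Mm_n(C)$ exists,
and the limit is then $\delta_{A,n}\Mm_n(C)$.
\end{proposition}

\begin{proof}
Let $X=rC$, and let $\lambda$ be Lebesgue measure on $X(1)$ divided by
$\omega_{d-n}$, so that $\|\lambda\| = O(r^n)$. Take $\delta$, $\eps$,
and $M$ as in Lemma~\ref{lem:cubes}, and partition $\R^d$ by a grid of
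half-open cubes of side $\ell>4M+8$. For such a cube $Q$ and $a \in \R$,
let $Q^a$ be the concentric cube of side $\ell+2a$. For each $Q$ that
meets $X(1)$, choose $x_Q \in X \cap Q(1)$. Let $\eta<1/2$ be small
enough, in terms of $\ell$, that $Q^{M+2} \subseteq B(x_Q,1/\eta)$. Call
$Q$ \emph{good} if $X$ is $\eta$-flat at $x_Q$. Uniformly in the position
of the grid, only $o(r^n)$ of the cubes that meet $X(1)$ are not good,
and each contributes $O(1)$ to the sums below.

Let $Q$ be good, with plane $P$. Then $X \cap Q \subseteq (P \cap
Q^1)(\eta)$. After dilating by $1/(1-\eta)$, we can apply the mesh axiom
and Lemma~\ref{lem:cubes} to get
\[
A(X \cap Q) \le A\Big(\frac{P \cap Q^1}{1-\eta}\Big) \le
\frac{\delta+\eps}{(1-\eta)^n}\Hm_n(P \cap Q^{M+1}) \le
\frac{\delta+\eps}{(1-\eta)^d}\lambda(Q^{M+2}).
\]
The last step holds because the normal discs of radius $1-\eta$ over $P
\cap Q^{M+1}$ lie in $X(1) \cap Q^{M+2}$. Similarly, $P \cap Q^{-2}
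\subseteq (X \cap Q^{-1})(\eta)$, and the normal discs of radius $1+\eta$
over $P \cap Q^{-2M-2}$ cover $X(1) \cap Q^{-2M-4}$. Hence
\[
A(X \cap Q^{-1}) \ge \frac{\delta-\eps}{(1+\eta)^n}\Hm_n(P \cap
Q^{-2M-2}) \ge \frac{\delta-\eps}{(1+\eta)^d}\lambda(Q^{-2M-4}).
\]

By the union axiom and subadditivity,
\[
\sum_Q A(X \cap Q^{-1}) \le A(X) \le \sum_Q A(X \cap Q).
\]
The average of $\sum_Q \lambda(Q^a)$ over all translates of the grid is
$(1+2a/\ell)^d\|\lambda\|$. Choosing a suitable translate for each bound
gives
\begin{align*}
A(X) &\le (\delta+\eps)(1-\eta)^{-d}\big(1+(2M+4)/\ell\big)^d\|\lambda\|
+ o(r^n),\\
A(X) &\ge (\delta-\eps)(1+\eta)^{-d}\big(1-(4M+8)/\ell\big)^d\|\lambda\|
- o(r^n).
\end{align*}
Now let $r \to \infty$, $\eta \to 0$, $\ell \to \infty$, and $\eps \to
0$, in that order.
\end{proof}

\section{Minkowski content and Hausdorff measure}
\label{sec:heat}

In this section $s \in (0,d]$ is real and $k=d-s$. We replace the volume
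of a neighborhood by the Gaussian average
\begin{equation}\label{eq:W}
W(X) = \int_{\R^d} e^{-\pi\dist(x,X)^2}\,dx =
\int_0^\infty |X(\rho)|\,2\pi\rho\, e^{-\pi\rho^2}\,d\rho.
\end{equation}
For convex sets, this is Hadwiger's formula for the Wills functional
\cite{Hadwiger}. Our normalizations are matched by the identity
\begin{equation}\label{eq:gamma}
\int_0^\infty \omega_a\rho^a\,\frac{2\pi\rho}{t}\,e^{-\pi\rho^2/t}\,d\rho
= t^{a/2} \qquad (a \ge 0).
\end{equation}

\subsection{A monotonicity formula}

For a measure $\mu$ on $\R^d$ and $t>0$, let
\[
U_t(x) = t^{-s/2}\int e^{-\pi|x-y|^2/t}\,d\mu(y).
\]
Gaussian averages of this kind are a standard tool in the study of
densities; see \cite{Preiss}, and \cite{Pigati} for recent work. We say
$\mu$ is \emph{$T$-bounded} if $U_t \le 1$ everywhere for $0<t \le T$.
For nonzero $\mu$, define
\[
f_t = -\log U_t \quad\text{and}\quad D_t = f_t - \frac{t}{4\pi}|\nabla
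f_t|^2.
\]
The model case is that $s$ is an integer and $\mu$ is $\Hm_s$ on an
$s$-plane $P$. Then $U_t(x) = e^{-\pi\dist(x,P)^2/t}$ and $D_t=0$.

By H\"older's inequality, the function
\[
\frac{\pi|x|^2}{t} - f_t(x) = \log\Big(t^{-s/2}\int
e^{(2\pi\langle x,y\rangle - \pi|y|^2)/t}\,d\mu(y)\Big)
\]
is convex. Thus $f_t(x+h) \le f_t(x) + \langle\nabla f_t(x),h\rangle +
\pi|h|^2/t$, and the inequality is strict unless $\langle h,y\rangle$ is
constant for $y \in \supp\mu$. Taking $h = -(t/2\pi)\nabla f_t(x)$ gives
\begin{equation}\label{eq:hamilton}
f_t(x+h) \le D_t(x).
\end{equation}
Here $x+h$ is the barycenter of $e^{-\pi|x-y|^2/t}\,d\mu(y)$. In
particular, $D_t \ge 0$ if $\mu$ is $T$-bounded and $t \le T$, which is a
form of Hamilton's gradient estimate \cite{Hamilton}.

To connect $W$ with $\|\mu\|$, we integrate a power of $U_t$ whose
exponent varies with time. This device comes from Gross's proof of
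hypercontractivity \cite{Gross}.

\begin{theorem}[Monotonicity]\label{thm:mono}
Let $\mu$ be a nonzero $T$-bounded measure on a compact set $X \subseteq
\R^d$, and let $p = t/(1+t)$. Then
\[
W(X) \ge \Big(\frac{T}{1+T}\Big)^{k/2}\|\mu\| +
\int_0^T\!\!\int_{\R^d}\frac{U_t^pD_t}{(1+t)^{2+k/2}}\,dx\,dt.
\]
\end{theorem}

\begin{proof}
Locally uniformly in $t>0$, the function $U_t$ has Gaussian decay, while
$f_t$ and its derivatives grow at most polynomially. We may therefore
differentiate under the integral sign and integrate by parts. We have
\[
\partial_tU_t = \frac{1}{4\pi}\Delta U_t + \frac{k}{2t}U_t
\quad\text{and}\quad
\frac{dp}{dt} = \frac{p(1-p)}{t} = \frac{1}{(1+t)^2},
\]
so that
\begin{align*}
\frac{d}{dt}\int U_t^p &= \frac{p(1-p)}{4\pi}\int U_t^p|\nabla f_t|^2 +
\frac{pk}{2t}\int U_t^p - \frac{p(1-p)}{t}\int U_t^pf_t\\
&= \frac{k}{2(1+t)}\int U_t^p - \frac{1}{(1+t)^2}\int U_t^pD_t.
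\end{align*}
Thus $I(t) = (1+t)^{-k/2}\int U_t^p$ satisfies
\[
I'(t) = -(1+t)^{-2-k/2}\int U_t^pD_t.
\]
It remains to estimate $I$ at the two ends. The bound
\[
U_t(x)^p \le \big(t^{-s/2}\|\mu\|\big)^p e^{-\pi\dist(x,X)^2/(1+t)}
\]
shows that $\limsup_{t \to 0}I(t) \le W(X)$. At time $T$ we have $U_T^p
\ge U_T$ and $\int U_T = T^{k/2}\|\mu\|$, so $I(T) \ge
(T/(1+T))^{k/2}\|\mu\|$.
\end{proof}

\subsection{The case of equality}

\begin{lemma}[Rigidity]\label{lem:rigid}
Let $\mu_j$ be nonzero $T_j$-bounded measures with $T_j \to \infty$.
Suppose that the associated functions satisfy
\[
\int_1^2\!\!\int_{B(0,L)}U_tD_t\,dx\,dt \to 0
\]
for each $L$. Then along a subsequence, $\mu_j$ converges vaguely to a
measure $\mu$, and $U_1$ converges pointwise to the corresponding
function for $\mu$. If $\mu \ne 0$, then $s$ is an integer and $\mu$ is
the restriction of $\Hm_s$ to an affine $s$-plane.
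\end{lemma}

\begin{proof}
The measures are locally uniformly bounded, so a subsequence converges
vaguely. For fixed $t$, the bound $U_{2t}(0) \le 1$ controls the tails of
the integrals defining $U_t$ and $\nabla U_t$, and so these functions
converge pointwise. From now on $U_t$, $f_t$, and $D_t$ refer to $\mu$,
which we assume is nonzero. Then $0<U_t \le 1$ for all $t$. By Fatou's
lemma and continuity, $D_1=0$ everywhere.

Let $P$ be the affine span of $\supp\mu$, and let $x \in P$. The vector
$h$ in \eqref{eq:hamilton} is parallel to $P$. If it were nonzero, then
\eqref{eq:hamilton} would be strict and would give $f_1(x+h)<0$, which is
impossible. Thus $h=0$, and $f_1(x) = D_1(x) = 0$. In other words, the
convolution of $\mu$ with $e^{-\pi|x|^2}$ within $P$ is identically $1$.
The measure $\mu$ is tempered, and the Fourier transform of a Gaussian
has no zeros, so $\mu$ is Lebesgue measure on $P$. If $q = \dim P$, then
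$U_t = t^{(q-s)/2}$ on $P$. This is at most $1$ for all $t>0$ only if
$q=s$.
\end{proof}

\begin{proposition}\label{prop:equality}
Let $\mu_j$ be nonzero $T_j$-bounded measures on compact sets $X_j
\subseteq \R^d$, where $T_j \to \infty$. If $W(X_j) \le
(1+o(1))\|\mu_j\|$, then $s$ is an integer, and in dimension $n=s$,
\[
\cov(Z_\eps(X_j)) = o(\|\mu_j\|) \quad\text{for each } \eps>0.
\]
\end{proposition}

\begin{proof}
We suppress the index $j$ on functions, and we write $\Phi(x) =
e^{-\pi\dist(x,X_j)^2}$. Because $U_t^p \ge U_t$,
Theorem~\ref{thm:mono} gives
\begin{equation}\label{eq:defect}
\int_1^2\!\!\int_{\R^d}U_tD_t\,dx\,dt = o(\|\mu_j\|).
\end{equation}
Our first goal is to show that $s$ is an integer and that
\begin{equation}\label{eq:L1}
\int_{\R^d}|U_1-\Phi|\,dx = o(\|\mu_j\|).
\end{equation}
Define
\begin{align*}
\gamma(y) &= \int_1^2\!\!\int_{\R^d}t^{-s/2}e^{-\pi|x-y|^2/t}D_t(x)\,dx\,dt,\\
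\beta(y) &= \int_{\R^d}e^{-\pi|x-y|^2}\Big(1-\frac{\Phi(x)}{U_1(x)}\Big)_+dx.
\end{align*}
Then $\int\gamma\,d\mu_j = o(\|\mu_j\|)$ by \eqref{eq:defect}, while $0
\le \beta \le 1$ and $\int\beta\,d\mu_j = \int(U_1-\Phi)_+$.

Suppose that along a subsequence we are given Borel sets $S_j \subseteq
X_j$ with $\mu_j(S_j) \ge c\|\mu_j\|$, where $c>0$. The set $X_j$ can be
covered by $O(W(X_j)) = O(\|\mu_j\|)$ sets of diameter less than $1$.
Hence the points $y$ with $\mu_j(B(y,1))<c'$ carry mass $O(c'\|\mu_j\|)$.
For a small enough $c'>0$, we can therefore choose $y_j \in S_j$ with
$\mu_j(B(y_j,1)) \ge c'$ and $\gamma(y_j) \to 0$. Translate $y_j$ to the
origin. Lemma~\ref{lem:rigid} applies, and the limit measure is nonzero.
Thus $s$ is an integer, and along a further subsequence $\mu_j$ tends to
$\Hm_s$ on a plane $P$. For each $x$,
\[
U_1(x) \to e^{-\pi\dist(x,P)^2} \quad\text{and}\quad
\limsup_{j \to \infty}\dist(x,X_j) \le \dist(x,P),
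\]
and so $\beta(y_j) \to 0$ by dominated convergence.

Taking $S_j=X_j$ shows that $s$ is an integer. Taking $S_j = \{y \in X_j
: \beta(y)>c\}$ would give a contradiction, so these sets have mass
$o(\|\mu_j\|)$ for every $c>0$. Hence $\int(U_1-\Phi)_+ = o(\|\mu_j\|)$.
Together with $\int(\Phi-U_1) = W(X_j)-\|\mu_j\| \le o(\|\mu_j\|)$, this
proves \eqref{eq:L1}.

Now suppose that $\cov(Z_\eps(X_j)) \ge c\|\mu_j\|$ along a subsequence.
Then $Z_\eps(X_j)$ contains a $1$-separated set of at least $c\|\mu_j\|$
points. Averaging \eqref{eq:defect} and \eqref{eq:L1} over this set
produces points $y_j \in Z_\eps(X_j)$ and radii $L_j \to \infty$ with
\[
\int_{B(y_j,L_j)}\Big(|U_1-\Phi| + \int_1^2U_tD_t\,dt\Big)dx \to 0.
\]
Translate $y_j$ to the origin and apply Lemma~\ref{lem:rigid}. We may
assume that $\dist(\cdot,X_j)$ converges locally uniformly to
$\dist(\cdot,X)$ for a closed set $X$ containing the origin. The limit
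measure has $U_1 = e^{-\pi\dist(\cdot,X)^2}$. It is therefore nonzero,
so it is $\Hm_s$ on a plane $P$, and comparing the two formulas for $U_1$
shows that $X=P$. Then $X_j$ is $\eps$-flat at $y_j$ for large $j$, which
is a contradiction.
\end{proof}

\subsection{Consequences for compact sets}

Hausdorff measure enters only through the following lemma.

\begin{lemma}\label{lem:frostman}
Let $C \subseteq \R^d$ be compact with $\Hm_s(C)<\infty$. For large $r$,
there are $T_r$-bounded measures $\mu_r$ on $rC$, with $T_r \to \infty$,
such that $\|\mu_r\| = (\Hm_s(C)-o(1))r^s$ and
\begin{equation}\label{eq:isodiam}
\mu_r(S) \le \omega_s(\diam(S)/2)^s
\end{equation}
for all Borel sets $S$ of diameter at most $T_r$.
\end{lemma}

\begin{proof}
The convex density theorem \cite[Theorem~2.3]{Falconer} says that for
$\Hm_s$-almost every $x \in C$,
\[
\limsup\frac{\Hm_s(C \cap S)}{\omega_s(\diam(S)/2)^s} = 1
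\]
as the diameter of a convex set $S \ni x$ tends to $0$. Let $\eps>0$. By
Egorov's theorem, a multiple $\mu$ of the restriction of $\Hm_s$ to a
suitable subset of $C$ has mass at least $(1-\eps)\Hm_s(C)$ and satisfies
\eqref{eq:isodiam} for diameters up to some $2\rho_0>0$. By
\eqref{eq:gamma},
\[
U_t \le 1 + t^{-s/2}e^{-\pi\rho_0^2/t}\|\mu\|,
\]
which is at most $1+\eps$ for all $t$ up to some $t_0>0$. Push $\mu$
forward to $rC$ and multiply it by $r^s/(1+\eps)$. The result is
$r^2t_0$-bounded and satisfies \eqref{eq:isodiam} for diameters up to
$2r\rho_0$. Finally, let $\eps$ tend to $0$ sufficiently slowly as $r \to
\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ineq}]
We may assume that $\Mup_s(C)<\infty$, so that $\Hm_s(C)<\infty$, and
that $\Hm_s(C)>0$. The functions $v_r(\rho) = r^{-s}|(rC)(\rho)|$ are
bounded by a fixed multiple of $\rho^k+\rho^d$ for $r \ge 1$, and
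$\limsup_r v_r(\rho) = \Mup_s(C)\,\omega_k\rho^k$. We apply
Theorem~\ref{thm:mono} to the measures from Lemma~\ref{lem:frostman}, and
Fatou's lemma to \eqref{eq:W}. Using \eqref{eq:gamma}, we obtain
\begin{equation}\label{eq:chain}
\Hm_s(C) \le \liminf_{r \to \infty}\frac{W(rC)}{r^s} \le
\limsup_{r \to \infty}\frac{W(rC)}{r^s} \le \Mup_s(C).
\end{equation}
If there is no constant $c$ as in the theorem, then there are compact
sets $C_j \subseteq \R^d$ with $0<\Mup_s(C_j) \le
(1+1/j)\Hm_s(C_j)<\infty$. For sufficiently large $r_j$, the sets
$r_jC_j$ and the measures from Lemma~\ref{lem:frostman} satisfy the
hypotheses of Proposition~\ref{prop:equality}. Hence $s$ is an integer.
\end{proof}

\begin{corollary}\label{cor:flat}
If $C \subseteq \R^d$ is compact and $\Mup_n(C) \le \Hm_n(C)<\infty$,
then $C$ is asymptotically flat and $\Mm_n(C) = \Hm_n(C)$.
\end{corollary}

\begin{proof}
Let $m = \Hm_n(C)$. If $m=0$, then $\cov(rC) = o(r^n)$ and both claims
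are clear. Otherwise $W(rC)/r^n \to m$ by \eqref{eq:chain}, and flatness
follows from Lemma~\ref{lem:frostman} and
Proposition~\ref{prop:equality}. Suppose $v_r(1) \le (m-c)\omega_k$ along
a sequence $r \to \infty$, with $c>0$. Because $v_r$ is nondecreasing,
$\limsup v_r(\rho)<m\omega_k\rho^k$ along this sequence for all $\rho$ in
an interval ending at $1$. Fatou's lemma then gives $\limsup
W(rC)/r^n<m$ along the sequence, a contradiction. Thus $\Mlow_n(C) \ge
m$.
\end{proof}

\section{Flatness from the Euclidean limit}
\label{sec:converse}

We now turn to the converse implications. For $n \ge 2$, we first show
that the limits of three packing bound functions force $rC$ to be close
to a Lipschitz image of a region in $\R^n$ with the right volume and
small boundary. We then show that the parametrization is nearly
isometric at most points.

\subsection{Three packing bound functions}

Call a set a \emph{cluster} if its points are at distance less than $2$
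from each other. Let $\chi(X)$ be the least number of clusters needed to
cover $X$. Let $\chi^*(X)$ be the supremum of $\|\nu\|$ over finitely
supported measures $\nu$ on $X$ that give each cluster mass at most $1$.
These are the chromatic number and the fractional clique number of the
graph on $X$ that joins points at distance at least $2$. Both graph
invariants equal $0$ on the empty graph and $1$ on a single vertex, are
monotone under homomorphisms, and are additive under joins. By
\cite[Theorem~3.1]{CS}, every such invariant yields a packing bound
function.

The third function depends on $n$. Call a map $\psi \colon X \to \R^n$
\emph{admissible} if it is bounded and
\[
|\psi(x)-\psi(y)| \ge |x-y| \quad\text{whenever } |x-y| \ge 2.
\]
Such maps exist, since we can split $X$ into finitely many clusters and
send them to distant points. Note that under an admissible map, the
preimage of a cluster is a cluster. Define
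\[
V(X) = \inf_{\psi\text{ admissible}}\frac{|\psi(X)(1)|}{\omega_n}.
\]

\begin{lemma}\label{lem:V}
The function $V$ is a packing bound function, and $\delta_{V,n} =
\delta_{\chi^*,n} = 1/\omega_n$.
\end{lemma}

\begin{proof}
The sphere bound holds because constant maps on a cluster are
admissible, and the Lipschitz inequality follows by composing maps. If
$\dist(X,X') \ge 2$, then an admissible map on $X \cup X'$ sends $X$ and
$X'$ to sets with disjoint $1$-neighborhoods. Conversely, admissible maps
on $X$ and $X'$ can be combined after translating their images far apart.
This proves the union axiom. If $X \subseteq X'(\eps)$, choose $\varphi
\colon X/(1+\eps) \to X'$ with $|\varphi(x)-(1+\eps)x|<\eps$. For $|x-y|
\ge 2$,
\[
|\varphi(x)-\varphi(y)| \ge (1+\eps)|x-y|-2\eps \ge |x-y|.
\]
Thus precomposition with $\varphi$ preserves admissibility, which proves
the mesh axiom.

If $\nu$ is feasible for $\chi^*(X)$ and $\psi$ is admissible, then
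$\psi_*\nu(B(z,1)) \le 1$ for all $z$. Integrating over $z$ gives
$\omega_n\|\nu\| \le |\psi(X)(1)|$, so $\chi^* \le V$. The identity map
shows that $\delta_{V,n} \le 1/\omega_n$. Finally, place mass
$h^n\omega_n^{-1}(1+h\sqrt{n}/2)^{-n}$ at each point of $h\Z^n$ in a
cube. This measure is feasible for $\chi^*$ by the isodiametric
inequality, and letting $h \to 0$ gives $\delta_{\chi^*,n} \ge
1/\omega_n$.
\end{proof}

The hypothesis $n \ge 2$ is used to ensure that balls do not tile. The
first part of the next lemma is classical (compare \cite{Rogers}).

\begin{lemma}\label{lem:hole}
Let $n \ge 2$.
\begin{enumerate}
\item If $Y \subseteq \R^n$ is a packing and $y \in Y$, then there is a
point $x$ with $|x-y| = \dist(x,Y) = 2/\sqrt{3}$.
\item We have $\delta_{\chi,n}>1/\omega_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Voronoi cell of $y$ is either unbounded or a polytope. A vertex of
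the polytope is equidistant from $y$ and two other points of $Y$, and
among three points on a sphere of radius $\rho$, two are within
$\sqrt{3}\rho$ of each other. In either case the cell contains a point at
distance at least $2/\sqrt{3}$ from $y$, and (1) follows by convexity.

If (2) fails, then large cubes $[0,L]^n$ can be partitioned into at most
$(1+o(1))L^n/\omega_n$ Borel sets $S$ of diameter at most $2$. The
deficits $\omega_n-|S|$ are nonnegative by the isodiametric inequality,
and their sum is $o(L^n)$. By averaging, the cube contains a ball of
radius $4$ such that the total deficit of the pieces meeting it is
$o(1)$. Translate this ball to the origin. The number of these pieces is
bounded, so along a subsequence their closures converge in the Hausdorff
metric. The limits have diameter at most $2$ and volume at least
$\omega_n$, so they are closed unit balls by the equality case of the
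isodiametric inequality. The indicator functions of the pieces then
converge in $L^1$, and so these balls have disjoint interiors. They cover
$B(0,4)$, which contradicts (1).
\end{proof}

\subsection{Parametrizing the set}

The next lemma says that a nearly exact fractional tiling by unit balls
must locally either fill space or consist of separate balls.

\begin{lemma}\label{lem:dichotomy}
Let $n \ge 2$, $R \ge 1$, and $0<\eps<1/10$. There are $L,\eta>0$ with
the following property. Let $\nu$ be a measure on a compact set $E
\subseteq \R^n$ such that $w(z) := \nu(B(z,1)) \le 1$ for all $z$. If $y
\in E$ and
\begin{equation}\label{eq:tight}
\int_{E(1) \cap B(y,L)}(1-w) \le \eta,
\end{equation}
then one of the following holds:
\begin{enumerate}
\item[(i)] $B(y,R+3) \subseteq E(1+\eps)$;
\item[(ii)] $E \cap B(y,2-\eps) \subseteq B(y,\eps)$ and $B(y,2)
\not\subseteq E(1+\eps)$.
\end{enumerate}
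\end{lemma}

\begin{proof}
Otherwise there are counterexamples $(E_j,\nu_j)$ with $y=0$, $L_j \to
\infty$, and $\eta_j \to 0$. After passing to a subsequence,
$\dist(\cdot,E_j) \to \dist(\cdot,E)$ locally uniformly for a closed set
$E \ni 0$, and $\nu_j$ converges vaguely to a measure $\nu$ on $E$. The
function $w(z) = \nu(B(z,1))$ is at most $1$ everywhere, and $w_j \to w$
almost everywhere. By Fatou's lemma, $w=1$ almost everywhere on $E(1)$.

Let $Y$ be the set of atoms of $\nu$ of mass $1$. Let $\nu'$ be what
remains of $\nu$ after removing them, and let $E' = \supp\nu'$. Because
$w \le 1$, the set $Y$ is a packing and $\dist(Y,E') \ge 2$.

Suppose first that $E' \ne \emptyset$. We claim that $\dist(x,E') \le 1$
for all $x$, so that (i) holds for large $j$. If not, let $y'$ be a
nearest point of $E'$ to an $x$ with $\dist(x,E')>1$, and let $z$ be the
point of the segment from $y'$ to $x$ with $|z-y'|=1$. The closed unit
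ball about $z$ meets $E'$ only in $y'$. Choose $z_i \to z$ in $B(y',1)$
with $w(z_i)=1$. The balls $B(z_i,1)$ contain $y'$ and hence miss $Y$, so
\[
1 = \limsup_{i \to \infty}\nu'(B(z_i,1)) \le
\nu'\big(\overline{B(z,1)}\big) = \nu'(\{y'\}).
\]
This contradicts the definition of $\nu'$ and proves the claim.

Suppose instead that $E' = \emptyset$. Then $w$ vanishes outside $Y(1)$,
so for each $x \in E$ the ball $B(x,1)$ is covered by the closed unit
balls centered at $Y$. These balls meet only at isolated points of
tangency, and removing such points does not disconnect $B(x,1)$ when $n
\ge 2$. Thus $B(x,1)$ lies in just one of them, and $x \in Y$. We
conclude that $E=Y$. Since $2/\sqrt{3}>1+\eps$, Lemma~\ref{lem:hole}
shows that (ii) holds for large $j$. Both cases are contradictory.
\end{proof}

\begin{proposition}\label{prop:param}
Let $n \ge 2$ and $0 \le m<\infty$, and let $C \subseteq \R^d$ be a
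bounded Borel set such that $A(rC)/r^n \to \delta_{A,n}m$ for $A=\chi$,
$\chi^*$, and $V$. Then for large $r$ there are finite sets $F_r
\subseteq \R^n$, $1$-Lipschitz maps $g_r \colon \R^n \to \R^d$, and
numbers $\sigma_r \to 0$ such that
\[
g_r(F_r) \subseteq rC \subseteq g_r(F_r)(\sigma_r)
\]
and $|F_r(R)| \le (m+o(1))r^n$ for each fixed $R$.
\end{proposition}

\begin{proof}
Let $X=rC$. Choose an admissible map $\psi$ that is nearly optimal for
$V(X)$, and let $E$ be the closure of $\psi(X)$. Let $\nu$ be the image
under $\psi$ of a nearly optimal measure for $\chi^*(X)$. Then $w(z) =
\nu(B(z,1)) \le 1$, and by Lemma~\ref{lem:V},
\[
|E(1)| = (m+o(1))r^n \quad\text{and}\quad
\int_{E(1)}w = \omega_n\|\nu\| = (m+o(1))r^n.
\]
Thus $\int_{E(1)}(1-w) = o(r^n)$. We will show that for each fixed $R_0
\ge 1$,
\begin{equation}\label{eq:folner}
|E(R_0)| \le (m+o(1))r^n.
\end{equation}

Write $\delta = \delta_{\chi,n}$. Fix a small $\eps$, take $M$ from
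Lemma~\ref{lem:cubes} for $A=\chi$, and apply Lemma~\ref{lem:dichotomy}
with $R = \max(R_0,M)$. Let $E_0$ be the set of points of $E$ at which
\eqref{eq:tight} fails. Summing over a maximal $1$-separated subset of
$E_0$ shows that $\cov(E_0) = o(r^n)$. Let $E_1$ and $E_2$ be the sets of
points of $E$ satisfying (i) and (ii), respectively, so that $E = E_0
\cup E_1 \cup E_2$.

Choose a maximal $\eps$-separated subset of $E_2$, and let $N$ be its
size. Then $\cov(E_2) \le N$. By (ii), the chosen points are at distance
at least $2-\eps$ from each other, and by (i) and (ii), they are at
distance at least $R+1$ from $E_1$. The balls of radius $1-\eps$ about
them are therefore disjoint from each other and from $E_1(R)$. All of
these sets lie in $E(1+\eps)$. Kneser's inequality $|E(1+\eps)| \le
(1+\eps)^n|E(1)|$ (see \cite{Kneser} or \cite[Section~2]{PR}) now gives
\begin{equation}\label{eq:count}
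|E_1(R)| + \omega_n(1-\eps)^nN \le (1+\eps)^nmr^n + o(r^n).
\end{equation}
On the other hand, Lemma~\ref{lem:cubes} applied to the closure of $E_1$
yields
\[
\delta mr^n - o(r^n) \le \chi(X) \le \chi(E) \le
(\delta+\eps)|E_1(R)| + N + o(r^n).
\]
Combining these inequalities, we find that
\[
\big((\delta+\eps)\omega_n(1-\eps)^n-1\big)N \le
\big((\delta+\eps)(1+\eps)^n-\delta\big)mr^n + o(r^n).
\]
Because $\delta\omega_n>1$ by Lemma~\ref{lem:hole}, for small $\eps$ we
obtain $N \le K\eps mr^n + o(r^n)$, where $K$ depends only on $n$.
Finally,
\[
|E(R_0)| \le |E_1(R)| + \omega_n(R_0+1)^n\big(N+\cov(E_0)\big).
\]
The set $E$ does not depend on $\eps$, so \eqref{eq:folner} follows from
\eqref{eq:count} by letting $\eps \to 0$.

Now let $Y$ be a maximal packing in $X$, and let $F = \psi(Y)$. The map
$\psi$ decreases no distance on $Y$. By Kirszbraun's theorem, its inverse
extends from $F$ to a $1$-Lipschitz map $g \colon \R^n \to \R^d$, and
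$g(F) \subseteq X \subseteq g(F)(2)$. To improve the constant $2$, carry
out this construction for $jr$ in place of $r$ and shrink both spaces by
a factor of $j$. For fixed $j$ and all large $r$, \eqref{eq:folner} with
$R_0=j^2$ gives a pair $(F,g)$ with $g(F) \subseteq rC \subseteq
g(F)(2/j)$ and $|F(j)| \le (m+1/j)r^n$. It remains to let $j$ tend to
infinity sufficiently slowly with $r$.
\end{proof}

\subsection{Flatness of the parametrization}

\begin{proposition}\label{prop:converse}
Under the hypotheses of Proposition~\ref{prop:param}, the set $C$ is
asymptotically flat.
\end{proposition}

\begin{proof}
Write $X=rC$, and drop the subscripts from $F_r$, $g_r$, and $\sigma_r$.
The idea is to use $\chi^*$ at many different scales.

Fix $\rho>0$. By the mesh axiom, $\chi^*(g(F)/\rho) \ge
\chi^*(X/(\rho+\sigma))$. Hence there is a measure $\nu$ on $F$,
depending on $\rho$, such that
\[
\omega_n\rho^n\|\nu\| \ge (m-o(1))r^n \quad\text{and}\quad
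\nu\big(g^{-1}(B(x,\rho))\big) \le 1 \text{ for all } x \in \R^d.
\]
Because $g$ is $1$-Lipschitz, $w(z) := \nu(B(z,\rho)) \le 1$. This
function vanishes outside $F(\rho)$ and has integral
$\omega_n\rho^n\|\nu\|$. Thus, for each fixed $\rho' \ge \rho$,
\begin{equation}\label{eq:full}
\int_{F(\rho')}(1-w) = o(r^n) \quad\text{and}\quad
|F(\rho') \setminus F(\rho)| = o(r^n).
\end{equation}
For $u \in F$, let
\[
a(u) = \big|\{z \in F(\rho+1) \setminus B(u,\rho) :
|g(z)-g(u)|<\rho\}\big|.
\]
Integrating $\nu(g^{-1}(B(g(z),\rho))) \le 1$ over $z \in F(\rho+1)$
gives $\int(\omega_n\rho^n+a)\,d\nu \le |F(\rho+1)|$, and therefore
\begin{equation}\label{eq:slack}
\int a\,d\nu = o(r^n).
\end{equation}

Fix $R \ge 1$ and $0<\eta<1$. Call a pair $(u,u')$ of points of $F$
\emph{bad} if
\[
|g(u)-g(u')| \le R \quad\text{and}\quad |u-u'| \ge |g(u)-g(u')|+\eta.
\]
Let $\theta = \eta/(10R+10)$ and fix a unit vector $e$. Let $G$ be the
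set of $u$ for which there is a bad pair $(u,u')$ with $(u'-u)/|u'-u|$
within distance $\theta$ of $e$. We claim that $|G(1)| = o(r^n)$.

Take $\rho \ge 4R+4$, and suppose $u_0 \in F$ satisfies $u_0+\rho e/2 \in
G(\theta\rho)$. Let $u \in G$ be within $\theta\rho$ of $u_0+\rho e/2$,
and let $u'$ be its partner. The unit vector $v = (u-u_0)/|u-u_0|$ is
within $4\theta$ of $e$, so
\[
\langle u'-u,v\rangle \ge (1-5\theta)|u'-u| \ge |g(u')-g(u)|+\eta/2.
\]
It follows that
\[
|u'-u_0| \ge |u-u_0| + \langle u'-u,v\rangle \ge |g(u')-g(u_0)|+\eta/2.
\]
Furthermore, $|g(u')-g(u_0)| \le R+3\rho/4 \le \rho-1$. If $|u'-u_0| \ge
\rho+\eta/4$, let $z=u'$. Otherwise, let $z$ be the point at distance
$\rho+\eta/4$ from $u_0$ on the ray through $u'$. In both cases
\[
|z-u_0| \ge \rho+\eta/4, \qquad |g(z)-g(u_0)| \le \rho-\eta/4,
\]
and $B(z,\eta/4) \subseteq F(\rho+1)$. Thus $a(u_0) \ge
\omega_n(\eta/4)^n$, and \eqref{eq:slack} implies that
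\[
\nu\big(G(\theta\rho)-\rho e/2\big) = o(r^n).
\]
Let $S = \{z : B(z,\rho) \subseteq G(\theta\rho)\}$. The last estimate
shows that the integral of $w$ over $S-\rho e/2$ is $o(r^n)$. This set
lies in $F(\rho)$, so $|S| = o(r^n)$ by \eqref{eq:full}.

Consequently, $G$ has holes at scale $\rho$ near most points of $G(1)$.
Indeed, if $z \in G(1) \setminus S$, then some $x \in B(z,\rho)$ has
$\dist(x,G) \ge \theta\rho$. The ball $B(x,\theta\rho/2)$ lies in
$B(z,2\rho)$ and in
\[
H_\rho := G(2\rho) \setminus G(\theta\rho/2).
\]
Integrating the bound $|H_\rho \cap B(z,2\rho)| \ge
\omega_n(\theta\rho/2)^n$ over such $z$ gives
\[
|H_\rho| \ge (\theta/4)^n|G(1)| - o(r^n).
\]
The set $G$ does not depend on $\rho$. For $\rho_j =
(4R+4)(4/\theta)^j$ with $1 \le j \le J$, the sets $H_{\rho_j}$ are
disjoint subsets of $F(2\rho_J)$. Hence $J(\theta/4)^n|G(1)| \le
(m+o(1))r^n$ for every $J$, which proves the claim.

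Let $F'$ consist of the points $u \in F$ that belong to a bad pair or
satisfy $B(u,R) \not\subseteq F(\eta)$. Finitely many choices of $e$
account for all points of the first kind. For each point $u$ of the
second kind, $B(u,R+1)$ contains a ball of radius $\eta/2$ in $F(R+1)
\setminus F(\eta/2)$, and the latter set has volume $o(r^n)$ by
\eqref{eq:full}. Therefore $\cov(F') = o(r^n)$.

Given $0<\eps<1$, we now take $R = 2/\eps+10$. Suppose $u \in F$ and
$\dist(u,F') \ge R$. Then $B(u,R) \subseteq F(\eta)$, and $g$ changes
distances in $F \cap B(u,R/2)$ by less than $\eta$. A distance-preserving
map on a ball is affine. By the Arzel\`a--Ascoli theorem, if
$\eta<\eps/3$ is small enough in terms of $\eps$, $n$, and $d$, then $g$
is within $\eps/3$ of an affine isometry $\R^n \to P \subseteq \R^d$ on
$B(u,R/2)$. Moreover, every $u' \in F$ with $|g(u')-g(u)| \le R/2-1$ lies
in $B(u,R/2)$, because $(u,u')$ is not bad. Once $\sigma<\eps/3$, these
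facts show that $X$ is $\eps$-flat, with plane $P$, at each of its points
within $\sigma$ of $g(u)$. Thus $Z_\eps(X) \subseteq g(F')(R+1)$, and
$\cov(Z_\eps(X)) = o(r^n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
For all $n \ge 1$, Proposition~\ref{prop:flat} shows that (1) implies
(2). If (2) holds, then $\cov(rC) = O(r^n)$, so $\Mup_n(C)<\infty$. When
$n \ge 2$, the set $C$ is asymptotically flat by
Proposition~\ref{prop:converse}, and then $\Mm_n(C)=m$ by
Proposition~\ref{prop:flat}. The counterexample for $n=1$ is
Proposition~\ref{prop:dust} below.
\end{proof}

\subsection{The one-dimensional case}

When $n=1$, every packing bound function has $\delta_{A,1} = 1/2$, since
$\pack$ and $\cov$ both do. The converse in Theorem~\ref{thm:main} needs
a separate argument, which makes use of Hausdorff measure.

\begin{proposition}\label{prop:one}
Let $C \subseteq \R^d$ be compact with $m = \Hm_1(C)<\infty$. If
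$\cov(rC)/r \to m/2$, then $\Mup_1(C) \le m$.
\end{proposition}

\begin{proof}
Let $X=rC$, and let $\mu=\mu_r$ be as in Lemma~\ref{lem:frostman}. For
fixed $\rho>0$, a minimal covering by open balls of diameter $\rho$ gives
a partition $\mathcal{P}_\rho$ of $X$ into $(m+o(1))r/\rho$ nonempty
Borel sets, each with all distances less than $\rho$. For large $r$, each
piece has mass at most $\rho$ by \eqref{eq:isodiam}, and
\begin{equation}\label{eq:pieces}
\sum_{S \in \mathcal{P}_\rho}(\rho-\mu(S)) = o(r).
\end{equation}

Fix $0<\sigma \le 1/4$, and call two points of $X$ equivalent if they are
joined by a chain in $X$ with steps less than $\sigma$. We claim that
there are $o(r)$ equivalence classes. Each class $K$ is a union of $j_K
\ge 1$ pieces of $\mathcal{P}_\sigma$, and also of $j'_K$ pieces of
$\mathcal{P}_{\sigma/\sqrt{2}}$. Applying \eqref{eq:pieces} to both
partitions gives
\[
\sum_K\big|j_K-j'_K/\sqrt{2}\big| = o(r).
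\]
Because $\sqrt{2}$ is irrational, for each $L$ the terms with $j_K \le L$
are bounded below by a positive constant, so there are $o(r)$ of them. At
most $(m+o(1))r/(\sigma L)$ classes have $j_K>L$, and the claim follows.

Form a graph on $\mathcal{P}_1$ by joining pieces at distance less than
$\sigma$. By the claim, it has $o(r)$ components. Call a piece
\emph{full} if its mass exceeds $7/8$; by \eqref{eq:pieces}, all but
$o(r)$ pieces are full. The union of a piece and its neighbors has
diameter at most $3+2\sigma \le 7/2$, so by \eqref{eq:isodiam} it
contains at most three full pieces. Thus each full piece has at most two
full neighbors, and each other piece has at most three. Deleting the
pieces that are not full therefore leaves $o(r)$ components, each a path
or a cycle.

A component with $q$ pieces gives a polygonal curve of length at most
$(1+\sigma)q$ that meets all of them. Adding one point from each deleted
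piece, we find that $X$ lies within distance $1$ of $o(r)$ polygonal
curves of total length at most $(1+\sigma)(m+o(1))r$. The
$\rho$-neighborhood of a polygonal curve of length $\ell$ has volume at
most $\omega_d\rho^d + \omega_{d-1}\rho^{d-1}\ell$, as one sees by adding
one segment at a time. Hence for each fixed $R$,
\[
|X(R)| \le \omega_{d-1}(R+1)^{d-1}(1+\sigma)mr + o(r).
\]
This says that $\Mup_1(C) \le (1+1/R)^{d-1}(1+\sigma)m$. Now let $R \to
\infty$ and $\sigma \to 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The mesh axiom gives $A(rC) \le A(r\overline{C}) \le A((1+\eps)rC)$ for
all $\eps>0$, and taking the closure does not change neighborhoods. We
may therefore assume that $C$ is compact. If $\Hm_n(C) = \infty$, then
$\Mlow_n(C) = \infty$ and $\pack(rC)/r^n \to \infty$, so both statements
hold. Suppose $\Hm_n(C)<\infty$. Then (1) implies (2) by
Corollary~\ref{cor:flat} and Proposition~\ref{prop:flat}. The converse
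follows from Theorem~\ref{thm:general} when $n \ge 2$, and from
Proposition~\ref{prop:one} and Corollary~\ref{cor:flat} when $n=1$.
\end{proof}

\section{Examples}
\label{sec:examples}

Our first example shows that the equality $\Mm_n=\Hm_n$ does not force
rectifiability. It is the graph of a function with many small jumps, in
the spirit of the examples of Besicovitch \cite{Besicovitch} and
Dickinson \cite{Dickinson}; see also \cite{Capdevila}. The jumps affect
few points at any one scale, but they affect almost every point at
infinitely many scales.

\begin{proposition}\label{prop:unrect}
For $1 \le n<d$, there is a purely unrectifiable compact set $C \subseteq
\R^d$ with $\Mm_n(C) = \Hm_n(C) = 1$.
\end{proposition}

\begin{proof}
Let $b_i(x)$ be the $i$th binary digit of $x \in [0,1)$, using
terminating expansions when possible. Let $\lambda_j = 2^{-j^2}$, and
define
\[
\phi(x) = \sum_{j \ge 1}\frac{\lambda_j}{j}\,b_{j^2}(x).
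\]
The terms after the $j$th sum to at most $2\lambda_{j+1}/(j+1)$. Let $C$
be the closure of the graph
\[
\{(x,\phi(x_1)) : x \in [0,1)^n\} \subseteq \R^{n+1} \subseteq \R^d.
\]

For small $\eps$, choose $j$ with $\lambda_{j+1}/\sqrt{j+1} \le
\eps<\lambda_j/\sqrt{j}$. Then $\eps = o(\lambda_j)$, and $C$ lies within
$o(\eps)$ of the graph of the $j$th partial sum. That graph consists of
$1/\lambda_j$ translates of $[0,\lambda_j) \times [0,1)^{n-1}$. Thus, for
some $\eps' = (1+o(1))\eps$,
\[
|C(\eps)| \le \lambda_j^{-1}(\lambda_j+2\eps')(1+2\eps')^{n-1}
\omega_{d-n}(\eps')^{d-n},
\]
and so $\Mup_n(C) \le 1$. Projection to $\R^n$ shows that the restriction
of $\Hm_n$ to $C$ is at least the image of Lebesgue measure under $x
\mapsto (x,\phi(x_1))$. By Theorem~\ref{thm:ineq} and
Corollary~\ref{cor:flat}, $\Mm_n(C) = \Hm_n(C) = 1$, and hence these two
measures coincide.

For $j \ge 3$, consider the event that $b_{j^2}(x_1)=1$ and the next
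$\lceil\log_2j\rceil+3$ digits vanish. These events involve disjoint
blocks of digits and have probability at least $1/(32j)$. By the
Borel--Cantelli lemma, almost every $x$ belongs to infinitely many of
them. For such $x$ and $j$, let $x^*$ be the truncation of $x_1$ after
$j^2$ digits, and let $\rho = \lambda_j/(2j)$. Then $0 \le
x_1-x^*<\rho/4$, while for $x^*-\lambda_j \le x'<x^*$,
\[
\phi(x_1)-\phi(x') \ge \frac{\lambda_j}{j}-\frac{2\lambda_{j+1}}{j+1} \ge
\rho.
\]
Therefore
\[
\Hm_n\big(C \cap B((x,\phi(x_1)),\rho)\big) \le
|\{z \in \R^n : |z|<\rho \text{ and } z_1 \ge -\rho/4\}|.
\]
It follows that $C$ has lower density less than $1$ almost everywhere. A
rectifiable set of finite measure has density $1$ at almost all of its
points \cite[Theorem~3.2.19]{Federer}, so $C$ has no rectifiable subset
of positive measure.
\end{proof}

Our second example shows that $n=1$ is a true exception in
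Theorem~\ref{thm:general}. The use of renewal theory follows Lalley
\cite{Lalley}.

\begin{proposition}\label{prop:dust}
There are a compact set $C \subseteq \R^3$ and a number $0<m<\infty$ such
that $A(rC)/r \to \delta_{A,1}m$ for every packing bound function $A$,
but $C$ is not asymptotically flat in dimension $1$.
\end{proposition}

\begin{proof}
Let $Q = [0,9] \times [0,5] \times [0,3]$, with diagonal $b=(9,5,3)$ of
length $\ell = \sqrt{115}$. Let $O(x,y,z) = (z,x,y)$, $q_1=6/11$, and
$q_2=5/11$. The similarities
\[
S_1(v) = q_1Ov \quad\text{and}\quad S_2(v) = b+q_2O(v-b)
\]
map $Q$ into itself, and comparing first coordinates shows that
\[
\dist(S_1(Q),S_2(Q)) \ge 6>q_1\ell.
\]
Let $C \subseteq Q$ be the nonempty compact set with $C = S_1(C) \cup
S_2(C)$. It contains the fixed points $0$ and $b$, and it lies in a
closed ball of diameter $\ell$.

Let $N(r) = A(rC)$. If $r\ell<2$, then $N(r)=1$. We claim that
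\[
N(r) = N(q_1r)+N(q_2r) \quad\text{when } r\ell \ge 2.
\]
If $q_1r\ell \ge 2$, this is the union axiom. Otherwise both terms on the
right equal $1$, and $2 \le \pack(rC) \le N(r) \le \cov(rC) \le 2$. Thus
$z(t) = e^{-t}(N(e^t)-1)$ vanishes for $t<t_0 := \log(2/\ell)$ and
satisfies
\[
z(t) = q_1z(t+\log q_1)+q_2z(t+\log q_2)+e^{-t} \qquad (t \ge t_0).
\]
Because $q_1+q_2=1$ and $\log q_1/\log q_2$ is irrational, the key
renewal theorem \cite[Section~XI.1]{Feller} gives
\[
\lim_{t \to \infty}z(t) = \frac{e^{-t_0}}{H} = \frac{\ell}{2H},
\quad\text{where } H = -q_1\log q_1-q_2\log q_2.
\]
So $A(rC)/r \to \delta_{A,1}m$ with $m = \ell/H$.

For large $r$, each $x \in rC$ belongs to a piece $rS_{i_1} \cdots
S_{i_j}(C)$ with diameter in $[5/11,1)$. The distance from this piece to
the rest of $rC$ is at least its diameter. If $rC$ were $1/10$-flat at
$x$, it would contain a chain with steps at most $3/10$ from $x$ to a
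point at distance greater than $1$, which is impossible. Hence
$Z_{1/10}(rC) = rC$, whose covering number is not $o(r)$.
\end{proof}

\begin{remark}
We do not know whether flatness follows for $n=1$ if one assumes both
statement (2) of Theorem~\ref{thm:general} and $m = \Mm_1(C)$. We also do
not know whether $\pack$ alone suffices for the converse in
Theorem~\ref{thm:main}, or whether $\Mup_s$ can be replaced with
$\Mlow_s$ in Theorem~\ref{thm:ineq}. By \eqref{eq:chain}, the inequality
$\Hm_s \le \Mup_s$ does remain true with the lower limit of the Gaussian
averages $W(rC)/r^s$ on the right.
\end{remark}

\end{document}
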